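\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\epsilon{\varepsilon}

\title{Density thresholds for flexible list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $\epsilon$-flexibly $k$-choosable if, for all lists of size $k$ and all choices of preferred colors at some of the vertices, a proper list coloring respects an $\epsilon$ fraction of the preferences. Bi and Bradshaw proved that graphs with maximum average degree less than $3$ are $\epsilon$-flexibly $3$-choosable for an absolute constant $\epsilon>0$.

We extend their theorem to all $K_4$-free graphs with maximum average degree less than $22/7$, and this bound is optimal. We also extend it to every list size $k\ge3$: all $K_{k+1}$-free graphs with maximum average degree at most $k+\frac1{6k^2}$ are $\epsilon(k)$-flexibly $k$-choosable. These results answer two questions of Bi and Bradshaw. In contrast, for each $d\ge2$ there is no $\epsilon>0$ for which all $d$-degenerate graphs are $\epsilon$-flexibly $(d+1)$-choosable, which answers a question of Dvo\v{r}\'ak, Norin, and Postle. For $2$-degenerate graphs, we show that the transition occurs at maximum average degree $10/3$.
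\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background: Flexibility of sparse graphs}
Graphs in this paper are finite and simple. Multigraphs may have parallel edges but no loops. A \emph{$k$-assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)\subseteq\mathbb N$ of $k$ colors, and an \emph{$L$-coloring} is a proper coloring $\phi$ with $\phi(v)\in L(v)$ for all $v$. Following Dvo\v{r}\'ak, Norin, and Postle \cite{DNP}, we call $G$ \emph{weighted $\epsilon$-flexibly $k$-choosable} if for every $k$-assignment $L$ and all weights $w(v,c)\ge0$, some $L$-coloring $\phi$ satisfies
\[
\sum_{v\in V(G)}w(v,\phi(v))\ge\epsilon\sum_{v\in V(G)}\sum_{c\in L(v)}w(v,c).
\]
We omit the word ``weighted'' when this is required only for \emph{requests}, in which each vertex gives weight $1$ to at most one color and weight $0$ to the others.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Such a graph can be colored greedily from lists of size $d+1$, and it is flexible with lists of size $d+2$ \cite{DNP}. The following question has guided much of the subject.

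\begin{question}[\cite{DNP}]\label{q:degen}
Given $d$, is there an $\epsilon>0$ for which all $d$-degenerate graphs are $\epsilon$-flexibly $(d+1)$-choosable?
\end{question}

The answer is positive for $d\le1$, and a request at a single vertex can be satisfied whenever $d+1$ is prime \cite{DNP}. Adak et al.\ \cite{Adak} recently showed that $\epsilon=\frac13$ is not attainable for $d=2$. Bradshaw, Choi, and Kostochka \cite{BCK} gave a negative answer for DP-coloring, where even a single request can fail.

The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$. Graphs with $\mad(G)<k$ are $(k-1)$-degenerate, and Bi and Bradshaw settled this case of Question \ref{q:degen} for $k=3$.

\begin{theorem}[\cite{BB}]\label{thm:BB}
Every graph $G$ with $\mad(G)<3$ is weighted $2^{-30}$-flexibly $3$-choosable.
\end{theorem}

They posed two questions about the range of their theorem.

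\begin{question}[{\cite[Questions 1.4 and 5.1]{BB}}]\label{q:BB}\leavevmode
\begin{enumerate}
\item[(a)] Given $k$, is there an $\epsilon>0$ for which all graphs with $\mad(G)<k$ are $\epsilon$-flexibly $k$-choosable?
\item[(b)] How large can $\kappa$ be if, for some $\epsilon>0$, all $K_4$-free graphs with $\mad(G)<\kappa$ are $\epsilon$-flexibly $3$-choosable?
\end{enumerate}
\end{question}

Bradshaw, Choi, and Kostochka \cite{BCK} raised the constant in Theorem \ref{thm:BB} to $\frac15$, even for DP-coloring, under the same hypothesis $\mad(G)<3$. For $k=4$, flexibility is known when $\mad(G)<\frac{11}3$ \cite{BB4}, and with $\epsilon=\frac14$ when $\mad(G)<\frac{18}5$ \cite{CCZ}. For general $k\ge3$, it is known when $\mad(G)<k-1+\frac2{k+2}$ \cite{DNP}, and for $K_{k+1}$-free graphs of maximum degree $k$ \cite{BMS}.

\subsection{Background: Critical graphs and potentials}
Theorem \ref{thm:BB} is proved in \cite{BB} with reducible subgraphs and discharging. Our starting point is instead the fact that minimal obstructions to coloring are dense. Gallai \cite{Gallai} showed that for $k\ge3$, a minimal non-$k$-colorable graph other than $K_{k+1}$ has average degree bounded away from $k$. His argument also applies to lists \cite{KSW}. For three colors, Kostochka and Yancey \cite{KY} used a potential function to prove the sharp bound $|E|\ge(5|V|-2)/3$ for ordinary coloring, which corresponds to average degree $\frac{10}3$. For list coloring and DP-coloring, Bradshaw, Choi, Kostochka, and Xu \cite{BCKX} obtained average degree $\frac{16}5$, apart from a few small graphs. See \cite{Bradshaw} for further recent work on list-critical graphs.

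\subsection{Our results}
Our first theorem strengthens the range of Theorem \ref{thm:BB} as far as possible.

\begin{theorem}\label{thm:three}
There is an $\epsilon>0$ such that every $K_4$-free graph $G$ with $\mad(G)<\frac{22}7$ is weighted $\epsilon$-flexibly $3$-choosable.
\end{theorem}

The Moser spindle is $K_4$-free, has maximum average degree $\frac{22}7$, and is not $3$-colorable. Hence the answer to Question \ref{q:BB}(b) is exactly $\frac{22}7$. Our second theorem treats all list sizes.

\begin{theorem}\label{thm:all}
For each $k\ge3$ there is an $\epsilon>0$ such that every $K_{k+1}$-free graph $G$ with $\mad(G)\le k+\frac1{6k^2}$ is weighted $\epsilon$-flexibly $k$-choosable. In particular, this holds for every graph with $\mad(G)<k$.
\end{theorem}

This answers Question \ref{q:BB}(a), since the case $k=2$ is the known case of forests. The bound in the last sentence of the theorem is sharp because of $K_{k+1}$.

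For three colors, we can go beyond $\frac{22}7$ after excluding the dense obstructions.

\begin{theorem}\label{thm:tenthirds}
For each $\kappa<\frac{10}3$ there is an $\epsilon>0$ with the following property. Let $\mad(G)\le\kappa$, and suppose that $G$ is $2$-degenerate or that $3|E(H)|\le5|V(H)|-3$ for every nonempty subgraph $H$ of $G$. Then $G$ is weighted $\epsilon$-flexibly $3$-choosable.
\end{theorem}

A positive answer to Question \ref{q:degen} would make the bound on $\mad(G)$ unnecessary for $2$-degenerate graphs. We show that the answer is negative for every $d\ge2$, and that $\frac{10}3$ is optimal.

\begin{theorem}\label{thm:counter}
For all $d\ge2$ and $\epsilon>0$, some $d$-degenerate graph $G$ is not $\epsilon$-flexibly $(d+1)$-choosable. If $d=2$ and $\kappa>\frac{10}3$, then $G$ can be chosen with $\mad(G)\le\kappa$.
\end{theorem}

The values of $\epsilon$ given by our proofs are very small. In particular, we do not improve the constant $\frac15$ of \cite{BCK} in the range $\mad(G)<3$.

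In Section \ref{sec:framework}, we show that a gap between the density of a graph and the density of obstructions reduces flexibility to single requests. In Section \ref{sec:tools}, we develop tools for the graph polynomial in positive characteristic and show that the Kostochka--Yancey bound holds for it. Section \ref{sec:proofs} contains the proofs of the three positive theorems, and Section \ref{sec:counter} contains the construction for Theorem \ref{thm:counter}.

\section{A closed set framework}\label{sec:framework}
Let $G$ be a graph with vertex set $V$. For disjoint $A,B\subseteq V$, we write $e(A)$ for the number of edges of $G[A]$ and $e(A,B)$ for the number of edges between $A$ and $B$. For $\lambda>0$, the function
\[
\rho_\lambda(A)=\lambda|A|-2e(A)
\]
is submodular. The closed sets defined below are the self-sufficient sets of Hrushovski's constructions \cite{Hrushovski}, for the function $\rho_\lambda$.

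\begin{definition}
A set $A\subseteq V$ is \emph{$\lambda$-closed} if $\rho_\lambda(A')\ge\rho_\lambda(A)$ whenever $A\subseteq A'\subseteq V$. Equivalently,
\[
2e(B)+2e(A,B)\le\lambda|B|\qquad\text{for all }B\subseteq V\setminus A.
\]
The pair $(G,L)$ is \emph{$\lambda$-extendable} if for every $\lambda$-closed set $A$, every $L$-coloring of $G[A]$ extends to an $L$-coloring of $G$. A pair $(v,c)$ is \emph{feasible} if some $L$-coloring of $G$ gives $v$ the color $c$.
\end{definition}

\begin{theorem}\label{thm:framework}
For every positive integer $k$ and all $0<\kappa<\lambda$, there is an $\epsilon>0$ with the following property. Let $\mad(G)\le\kappa$, and let $L$ be a $k$-assignment for which $(G,L)$ is $\lambda$-extendable. Then there is a random $L$-coloring $\phi$ of $G$ such that $\Pr(\phi(v)=c)\ge\epsilon$ for every feasible pair $(v,c)$.
\end{theorem}

If all pairs $(v,c)$ with $c\in L(v)$ are feasible, then this random coloring collects an $\epsilon$ fraction of any weighting in expectation. As in \cite{DNP}, this yields weighted flexibility.

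For the rest of the section, we fix $k,\kappa,\lambda,G,L$ as in the theorem and set
\[
\mu=\frac{\kappa+\lambda}2,\qquad
\Delta=\left\lfloor\frac{\kappa\mu}{\mu-\kappa}\right\rfloor+1,\qquad
C=\left\lceil\frac\lambda{\lambda-\mu}\right\rceil,\qquad
s=\sum_{j=0}^C\Delta^j.
\]
Every $\mu$-closed set is $\lambda$-closed. We begin with two facts about minimizers.

\begin{lemma}\label{lem:minimizer}
Let $\nu>0$, let $U$ be $\nu$-closed, and let $Y\subseteq U$. If $A$ minimizes $\rho_\nu(A)$ subject to $Y\subseteq A\subseteq U$, then $A$ is $\nu$-closed.
\end{lemma}
\begin{proof}
For $A'\supseteq A$, submodularity gives
\[
\rho_\nu(A')\ge\rho_\nu(A'\cap U)+\rho_\nu(A'\cup U)-\rho_\nu(U)\ge\rho_\nu(A'\cap U)\ge\rho_\nu(A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:components}
Let $A$ be $\mu$-closed, and let $R\subseteq X\subseteq V\setminus A$. If $T$ minimizes $\rho_\lambda(A\cup T)$ subject to $R\subseteq T\subseteq X$, then the vertex set $K$ of each component of $G[T]$ satisfies $|K|\le C|K\cap R|$.
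\end{lemma}
\begin{proof}
Adding a set $K'\subseteq K$ to $A\cup(T\setminus K)$ increases $\rho_\lambda$ by $\lambda|K'|-2e(K')-2e(A,K')$. For $K'=K$, this is at least $(\lambda-\mu)|K|$. For $K'=K\cap R$, it is at most $\lambda|K\cap R|$. The choice of $T$ gives $(\lambda-\mu)|K|\le\lambda|K\cap R|$.
\end{proof}

Next, we divide $G$ into layers of bounded degree.

\begin{lemma}\label{lem:layers}
There are $\mu$-closed sets $\emptyset=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_\ell=V$ such that each vertex of $X_i=V_i\setminus V_{i-1}$ has at most $\Delta$ neighbors in $V_i$.
\end{lemma}
\begin{proof}
We build the chain downward from $V$. Given a nonempty $\mu$-closed set $U$, let $Y$ consist of the vertices of degree greater than $\Delta$ in $G[U]$. Then $|Y|\le\kappa|U|/\Delta$. Let $A$ minimize $\rho_\mu$ subject to $Y\subseteq A\subseteq U$. By Lemma \ref{lem:minimizer}, $A$ is $\mu$-closed. Moreover,
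\[
(\mu-\kappa)|A|\le\rho_\mu(A)\le\rho_\mu(Y)\le\mu\kappa|U|/\Delta<(\mu-\kappa)|U|.
\]
Thus $A\subsetneq U$, and we take $A$ as the next set in the chain.
\end{proof}

We fix such a chain and call $X_1,\dots,X_\ell$ the \emph{layers}. A path is \emph{descending} if the layer index never increases along it. Let $N_v$ be the set of vertices that can be reached from $v$ by a descending path with at most $C$ edges. Then $v\in N_v$ and $|N_v|\le s$. The next lemma shows that only the colors on $N_v$ can obstruct a request at $v$. It is essential that $N_v$ does not depend on $i$.

\begin{lemma}\label{lem:local}
Let $\phi$ be an $L$-coloring of $G[V_i]$. Suppose that some $L$-coloring $\psi$ of $G$ with $\psi(v)=c$ agrees with $\phi$ on $N_v\cap V_i$. Then $\phi$ extends to an $L$-coloring of $G$ that gives $v$ the color $c$.
\end{lemma}
\begin{proof}
If $v\in V_i$, then $\phi(v)=c$, and $\phi$ extends because $V_i$ is $\lambda$-closed. Otherwise, let $T$ minimize $\rho_\lambda(V_i\cup T)$ subject to $v\in T\subseteq V\setminus V_i$. By Lemmas \ref{lem:minimizer} and \ref{lem:components}, $V_i\cup T$ is $\lambda$-closed and $|T|\le C$.

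Let $B$ be the set of vertices of $T$ that cannot be reached from $v$ by a descending path in $G[T]$. If an edge joins $B$ to $V_i\cup(T\setminus B)$, then its end in $B$ has the larger layer index. Hence the number of edges of $G[V_i\cup T]$ meeting $B$ is at most
\[
\sum_j\bigl(e(B\cap X_j)+e(V_{j-1},B\cap X_j)\bigr)\le\frac\mu2|B|.
\]
Deleting $B$ from $T$ therefore decreases $\rho_\lambda(V_i\cup T)$ by at least $(\lambda-\mu)|B|$, and so $B=\emptyset$.

It follows that $N_v$ contains every neighbor of $T$ in $V_i$. Thus using $\phi$ on $V_i$ and $\psi$ on $T$ gives an $L$-coloring of $G[V_i\cup T]$, and this coloring extends to $G$.
\end{proof}

We now explain how to color one layer.

\begin{lemma}\label{lem:onelayer}
There is a constant $0<\eta<1$, depending only on $k,\kappa,\lambda$, with the following property. Every $L$-coloring $\phi$ of $G[V_{i-1}]$ has a random extension $\phi'$ to $G[V_i]$ such that
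\[
\Pr(\phi'\text{ agrees with }\psi\text{ on }S)\ge\eta
\]
for every $L$-coloring $\psi$ of $G$ extending $\phi$ and every $S\subseteq X_i$ with $|S|\le s$.
\end{lemma}
\begin{proof}
Choose $0<q<1$ with $s\sum_{t\ge1}(2\Delta^2q)^t\le\frac12$, and let $\theta=q^{C(s+1)}$. Put each vertex of $X_i$ into a set $R$ independently with probability $\theta$. Independently choose a uniformly random color $r(u)\in L(u)$ for each $u\in R$.

Let $T$ minimize $\rho_\lambda(V_{i-1}\cup T)$ subject to $R\subseteq T\subseteq X_i$. For each component $K$ of $G[T]$, choose an extension of $\phi$ to $V_{i-1}\cup K$. An extension exists because $\phi$ extends to $G$. Whenever possible, we choose one that agrees with $r$ on $K\cap R$. These choices combine into an $L$-coloring of $G[V_{i-1}\cup T]$. The set $V_{i-1}\cup T$ is $\lambda$-closed by Lemma \ref{lem:minimizer}, so we may extend this coloring to $G$. Let $\phi'$ be the restriction of the result to $V_i$.

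Fix $\psi$ and $S$. With probability at least $(\theta/k)^s$, we have $S\subseteq R$ and $r=\psi$ on $S$. We condition on this event, which does not affect the distribution of $R\setminus S$. If $K\cap R\subseteq S$, then $\psi$ shows that we can follow $r$ on $K\cap R$. Hence $\phi'$ agrees with $\psi$ on $S$ unless some component $K$ meets $S$ and contains $j\ge1$ vertices of $R\setminus S$. In that case, Lemma \ref{lem:components} gives $|K|\le C(s+j)\le C(s+1)j$.

A connected set of $t$ vertices is covered by a walk of length $2t-2$ starting at any of its vertices. So $G[X_i]$ has at most $s\Delta^{2t}$ connected $t$-sets meeting $S$. A fixed $t$-set contains at least $t/(C(s+1))$ vertices of $R\setminus S$ with probability at most $2^tq^t$. By the choice of $q$, the conditional probability of failure is at most $\frac12$. We may take $\eta=\frac12(\theta/k)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framework}]
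Let $\phi_0$ be the empty coloring. For $i=1,\dots,\ell$, obtain a coloring $\phi_i$ of $G[V_i]$ from $\phi_{i-1}$ by Lemma \ref{lem:onelayer}. Fix a feasible pair $(v,c)$, and let $E_i$ be the event that $\phi_i$ extends to an $L$-coloring of $G$ giving $v$ the color $c$. Then $E_0$ holds.

Condition on an outcome $\phi_{i-1}$ for which $E_{i-1}$ holds, and let $\psi$ be an extension that witnesses this. By Lemma \ref{lem:local}, $E_i$ holds whenever $\phi_i$ agrees with $\psi$ on $N_v\cap X_i$. This has probability at least $\eta$, and it is certain when $N_v\cap X_i=\emptyset$. Since $N_v$ meets at most $s$ layers,
\[
\Pr(\phi_\ell(v)=c)=\Pr(E_\ell)\ge\eta^s.\qedhere
\]
\end{proof}

\section{Tools for extending colorings}\label{sec:tools}
Throughout this section, $k$ is a power of a prime $p$. For a multigraph $G$, we consider the graph polynomial of Alon and Tarsi \cite{AT}, defined up to sign, as an element
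\[
P_G=\prod_{uv\in E(G)}(x_u-x_v)\quad\text{of the ring}\quad
\mathcal R(G)=\mathbb F_p[x_v:v\in V(G)]/(x_v^k:v\in V(G)).
\]
We call $G$ \emph{$k$-good}, or just \emph{good}, if $P_G\ne0$. Subgraphs of good multigraphs are good. We call $G$ \emph{$k$-minimal} if it is not good but all of its proper subgraphs are. Coefficients of $P_G$ modulo a prime were used for single requests in \cite{DNP}.

For a nonempty set $B\subseteq V(G)$, let $G/B$ be obtained by deleting the edges inside $B$ and identifying $B$ to one vertex, keeping parallel edges. Fix $b\in B$, use $x_b$ as the variable of the identified vertex, and put $z_u=x_u-x_b$ for $u\in B\setminus\{b\}$. Since $(x_u-x_b)^k=x_u^k-x_b^k$ in characteristic $p$, this change of variables gives
\begin{equation}\label{eq:tensor}
\mathcal R(G)=\mathcal Z\otimes\mathcal R(G/B),\qquad\text{where }\mathcal Z=\mathbb F_p[z_u]/(z_u^k).
\end{equation}
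We write $P_G=P_{G[B]}Q$. Then $P_{G[B]}$ is a homogeneous element of $\mathcal Z$, and setting every $z_u$ to $0$ turns $Q$ into $\pm P_{G/B}$.

\begin{lemma}\label{lem:good}
Let $G$ be a multigraph.
\begin{enumerate}
\item[(a)] If $\deg(v)<k$ and $G-v$ is good, then $G$ is good.
\item[(b)] If $G[B]$ and $G/B$ are good, then $G$ is good.
\item[(c)] If $\deg(v)=k$, the vertices $a,b$ are distinct nonadjacent neighbors of $v$, and $(G-v)/\{a,b\}$ is good, then $G$ is good.
\item[(d)] If $A\ne\emptyset$ and $G/A$ is good, then for every $k$-assignment $L$, every $L$-coloring of $G[A]$ extends to $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The coefficient of $x_v^{\deg(v)}$ in $P_G$ is $\pm P_{G-v}$.

(b) In \eqref{eq:tensor}, the part of $P_G$ of degree $e(B)$ in the variables $z_u$ is $\pm P_{G[B]}\otimes P_{G/B}$, which is nonzero.

(c) Write $f(X)=\prod_{uv\in E(G)}(X-x_u)=X^k+\sum_{j<k}f_jX^j$, where the product is over the edges at $v$. If $P_G=0$, then $f_jP_{G-v}=0$ for all $j<k$. In the polynomial ring, we have
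\[
0=\frac{f(x_a)-f(x_b)}{x_a-x_b}=(x_a-x_b)^{k-1}+\sum_{j=1}^{k-1}f_j\frac{x_a^j-x_b^j}{x_a-x_b}.
\]
Therefore $(x_a-x_b)^{k-1}P_{G-v}=0$. By \eqref{eq:tensor} with $B=\{a,b\}$, the left side is $\pm z_a^{k-1}\otimes P_{(G-v)/B}$, a contradiction.

(d) Let $\phi$ be the given coloring, and consider the integer polynomial
\[
f=\prod_{uv\in E(G-A)}(x_u-x_v)\prod_{\substack{uv\in E(G)\\u\notin A,\ v\in A}}(x_u-\phi(v)).
\]
Apply \eqref{eq:tensor} to $G/A$, with $B=V(G/A)$ and with $b$ the identified vertex. After renaming $x_u$ as $z_u$ and reducing modulo $p$, the top homogeneous part of $f$ represents $\pm P_{G/A}$. It therefore contains a monomial in which all exponents are less than $k$. By the Combinatorial Nullstellensatz \cite{Alon}, a polynomial with such a monomial of top degree does not vanish identically on a product of $k$-element sets. A point of $\prod_{u\notin A}L(u)$ at which $f\ne0$ gives the extension.
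\end{proof}

By (a) and (b), a $k$-minimal multigraph has minimum degree at least $k$, is connected, and has no cut vertex. For $k=3$, we need two more reductions.

\begin{lemma}\label{lem:triangle}
Let $uvw$ be a triangle in a graph $G$ with $\deg(u)=\deg(v)=3$. Suppose that the third neighbors $u'$ of $u$ and $v'$ of $v$ are distinct. If the multigraph $G-u-v+u'v'$ is $3$-good, then so is $G$.
\end{lemma}
\begin{proof}
The coefficient of $x_u^2x_v^2$ in $P_G$ is $\pm(x_{u'}-x_{v'})P_{G-u-v}$.
\end{proof}

Given a partition of $B\subseteq V(G)$, we \emph{collapse} it by deleting the edges inside $B$, identifying each part to a new vertex, and joining each pair of new vertices by one edge. All other edges are kept.

\begin{lemma}\label{lem:collapse}
Let $a,b\in B\subseteq V(G)$ be distinct, and suppose that the multigraph $G[B]+ab$ is $3$-good. Then $B$ has a partition into two or three parts, with $a$ and $b$ in different parts, such that $G$ is $3$-good if the collapsed multigraph $Y$ is $3$-good.
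\end{lemma}
\begin{proof}
We use \eqref{eq:tensor} and let $\omega=\prod_{u\in B\setminus\{b\}}z_u^2$. The element $z_aP_{G[B]}$ of $\mathcal Z$ is homogeneous and nonzero. If $m$ is one of its monomials, then multiplication by $\omega/m$ kills all of its other monomials. Thus $P_{G[B]}$ has a homogeneous multiple $g\in\mathcal Z$ with $z_ag=\omega$. As $\deg g=\deg\omega-1$, there are $\gamma(u)\in\mathbb F_3$ such that
\[
z_ug=\gamma(u)\omega\qquad\text{for all }u\in B\setminus\{b\}.
\]
Put $\gamma(b)=0$, and partition $B$ according to the value of $\gamma$. Note that $\gamma(a)=1$.

Write $Q=Q_0+\sum_uz_uQ_u+Q'$, where $Q_0,Q_u\in\mathcal R(G/B)$ and every term of $Q'$ has degree at least $2$ in the variables $z_u$. Suppose that $P_G=0$. Then
\[
0=gQ=gQ_0+\omega\sum_u\gamma(u)Q_u,
\]
so both $Q_0$ and $\sum_u\gamma(u)Q_u$ vanish.

Write the variable of the new vertex $\gamma^{-1}(j)$ of $Y$ as $x_b+y_j$, where $y_0=0$. If there are two parts, let $g'=y_1$ and $\omega'=y_1^2$. If there are three, let $g'=y_1y_2(y_2-y_1)$ and $\omega'=y_1^2y_2^2$. In both cases, $y_jg'=j\omega'$ and $y_j\omega'=0$. Up to sign, $P_Y$ is the product of $g'$ and the element obtained from $Q$ by substituting $y_{\gamma(u)}$ for $z_u$. Hence
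\[
\pm P_Y=g'Q_0+\omega'\sum_u\gamma(u)Q_u=0.\qedhere
\]
\end{proof}

These lemmas replace the coloring steps in the argument of Kostochka and Yancey \cite{KY}, and the following proof takes its outline from theirs. For a multigraph $J$, write $\pi(J)=5|V(J)|-3|E(J)|$.

\begin{theorem}\label{thm:KY}
Every $3$-minimal multigraph $G$ satisfies $\pi(G)\le2$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with the fewest vertices, so that $\pi(G)\ge3$. Write $V=V(G)$ and $\pi(B)=\pi(G[B])$. Since $G$ has minimum degree at least $3$, we have $\pi(G)\le|V|/2$, and so $|V|\ge6$. Every multigraph with fewer vertices that is not good has a $3$-minimal subgraph $J$ with $\pi(J)\le2$.

\begin{claim}\label{cl:six}
If $B\subsetneq V$ and $|B|\ge2$, then $\pi(B)\ge6$.
\end{claim}
\begin{proof}
Choose such a set $B$ with $\pi(B)$ minimum. By Lemma \ref{lem:good}(b), $G/B$ is not good, so it has a $3$-minimal subgraph $J$ with $\pi(J)\le2$. As proper subgraphs of $G$ are good, $J$ contains the identified vertex. Replacing this vertex by $B$ turns $V(J)$ into a set $B'$ with
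\[
\pi(B')\le\pi(B)+\pi(J)-5\le\pi(B)-3.
\]
The choice of $B$ forces $B'=V$, and hence $\pi(B)\ge6$.
\end{proof}

In particular, $G$ is simple, and no four vertices span five edges.

\begin{claim}\label{cl:seven}
If $B\subsetneq V$ and $|B|\ge4$, then $\pi(B)\ge7$.
\end{claim}
\begin{proof}
Suppose that $\pi(B)=6$. Since $G/B$ is not good, it is not isomorphic to a proper subgraph of $G$. Thus two distinct vertices $a,b\in B$ have neighbors outside $B$. By Claim \ref{cl:six}, every nonempty subgraph of $G[B]+ab$ has $\pi\ge3$, so $G[B]+ab$ is good.

The multigraph $Y$ from Lemma \ref{lem:collapse} is not good and has fewer vertices than $G$. Let $J\subseteq Y$ be $3$-minimal, so that $\pi(J)\le2$. The set $K$ of new vertices in $J$ is nonempty. Put $B'=B\cup(V(J)\setminus K)$, and let $t$ count the edges of $G$ between $B$ and $B'\setminus B$ that do not correspond to edges of $J$. Then
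\[
3\le\pi(B')\le\pi(B)+\pi(J)-\pi(J[K])-3t\le8-\pi(J[K])-3t.
\]
We have $\pi(J[K])=5$ if $|K|=1$, and $\pi(J[K])\ge6$ otherwise. Hence $|K|=1$, $t=0$, and $\pi(B')=3$, so that $B'=V$ by Claim \ref{cl:six}. However, one of $a,b$ lies outside the part represented by $K$, and an edge from that vertex to $V\setminus B$ is counted by $t$. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:neighbors}
Every vertex of degree $3$ has at least two neighbors of degree at least $4$.
\end{claim}
\begin{proof}
First, no triangle contains two vertices $u,v$ of degree $3$. Otherwise, their third neighbors $u',v'$ are distinct, as no four vertices span five edges. By Lemma \ref{lem:triangle}, $G-u-v+u'v'$ has a $3$-minimal subgraph $J$. Then $V(J)$ has $\pi\le2+3$ in $G$, contrary to Claim \ref{cl:six}.

Now let $v$ have degree $3$ and neighbors $u,a,b$, where $\deg(u)=3$. Suppose that $a$ and $b$ are nonadjacent. By Lemma \ref{lem:good}(c), $(G-v)/\{a,b\}$ has a $3$-minimal subgraph $J$. It contains the identified vertex. It does not contain $u$, whose degree has dropped to $2$. Replacing the identified vertex by $a,b,v$ turns $V(J)$ into a set $B\subsetneq V$ with $|B|\ge4$ and $\pi(B)\le2+10-6=6$, contrary to Claim \ref{cl:seven}. So $vab$ is a triangle, and both $a$ and $b$ have degree at least $4$.
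\end{proof}

Give each vertex a charge equal to its degree, and let each vertex of degree at least $4$ send $\frac16$ to each neighbor. A vertex of degree $d\ge4$ keeps at least $\frac56d\ge\frac{10}3$. By Claim \ref{cl:neighbors}, a vertex of degree $3$ also ends with at least $\frac{10}3$. Therefore $\pi(G)\le0$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:three}, \ref{thm:all}, and \ref{thm:tenthirds}}\label{sec:proofs}
By Theorem \ref{thm:framework}, it suffices to prove extendability and to show that every single request is feasible.

\subsection{Lists of size three}
\begin{proof}[Proof of Theorem \ref{thm:tenthirds}]
We may assume that $\kappa>0$. The graph $G$ is $3$-good, by Lemma \ref{lem:good}(a) under the first hypothesis and by Theorem \ref{thm:KY} under the second. Let $L$ be a $3$-assignment. Lemma \ref{lem:good}(d) with $A=\{v\}$ shows that $(v,c)$ is feasible for all $v$ and all $c\in L(v)$. In particular, the empty coloring extends to $G$.

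Let $A$ be a nonempty $\frac{10}3$-closed set, and suppose that $G/A$ has a $3$-minimal subgraph $J$. As $G$ is good, $V(J)$ consists of the identified vertex and a set $B\subseteq V(G)\setminus A$. Then
\[
\pi(J)\ge5+5|B|-3e(B)-3e(A,B)\ge5,
\]
contrary to Theorem \ref{thm:KY}. So $G/A$ is good. By Lemma \ref{lem:good}(d), $(G,L)$ is $\frac{10}3$-extendable, and Theorem \ref{thm:framework} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose that a subgraph of $G$ with $n\ge1$ vertices and $m$ edges satisfies $3m\ge5n-2$. Since $G$ is simple and $K_4$-free, $n\ge5$. Since $m<11n/7$, we also have $n<7$. But $n=5$ gives $m\ge8$ and $n=6$ gives $m\ge10$, and both contradict $m<11n/7$. Hence Theorem \ref{thm:tenthirds} applies with $\kappa=\frac{22}7$.
\end{proof}

\subsection{Larger lists}
The case $k=3$ of Theorem \ref{thm:all} follows from Theorem \ref{thm:three}. We now fix $k\ge4$, a $K_{k+1}$-free graph $G$ with $\mad(G)\le k+\frac1{6k^2}$, and a $k$-assignment $L$.

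A \emph{Gallai tree} is a connected graph whose blocks are cliques and odd cycles. A block is \emph{terminal} if it contains at most one cut vertex. We use two classical facts.

\begin{lemma}[\cite{ERT,KSW}]\label{lem:ERT}
Let $X$ be a connected graph with lists $L'$ such that $|L'(u)|\ge\deg_X(u)$ for all $u$. If $X$ is not $L'$-colorable, then equality holds for all $u$, the graph $X$ is a Gallai tree, and any two non-cut vertices in the same block have the same list.
\end{lemma}

\begin{lemma}[\cite{Gallai}]\label{lem:Gallai}
A Gallai tree $X\ne K_{k+1}$ of maximum degree at most $k$ satisfies $2|E(X)|\le(k-1+\frac2k)|V(X)|$.
\end{lemma}

Suppose that an $L$-coloring of $G[A]$ does not extend to $G$. Let $F\subseteq V(G)\setminus A$ be minimal such that it does not extend to $H=G[A\cup F]$. By minimality, $\sigma(u)=\deg_H(u)-k$ is nonnegative for each $u\in F$. We put
\[
T=\{u\in F:\sigma(u)=0\},\quad W=F\setminus T,\quad h=|W|,\quad\sigma=\sum_{u\in F}\sigma(u),\quad D=e(A,F).
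\]
Then $h\le\sigma$, and counting degrees gives
\begin{gather}
\sigma+D=2e(F)+2e(A,F)-k|F|,\qquad\sigma-D=2e(F)-k|F|,\label{eq:sigma}\\
e(T,W\cup A)=kh+\sigma+D-2e(W)-2e(A,W).\label{eq:boundary}
\end{gather}
For each component $X$ of $H[T]$, the coloring extends to $H-V(X)$, so $X$ is a Gallai tree by Lemma \ref{lem:ERT}. By Lemma \ref{lem:Gallai}, $e(T,W\cup A)=k|T|-2e(T)\ge|T|/2$. Together with \eqref{eq:boundary}, this yields
\begin{equation}\label{eq:size}
|F|\le2(kh+\sigma+D)+h\le4k(\sigma+D).
\end{equation}

\begin{lemma}\label{lem:extendable}
The pair $(G,L)$ is $(k+\frac1{5k})$-extendable.
\end{lemma}
\begin{proof}
If the set $A$ above is $(k+\frac1{5k})$-closed, then \eqref{eq:sigma} gives $\sigma+D\le|F|/(5k)$. As $F\ne\emptyset$, this contradicts \eqref{eq:size}.
\end{proof}

The next lemma is in the spirit of the list version of Dirac's theorem due to Kostochka and Stiebitz \cite{KS}, with one vertex precolored.

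\begin{lemma}\label{lem:single}
Every pair $(v,c)$ with $c\in L(v)$ is feasible.
\end{lemma}
\begin{proof}
Suppose not, and use the notation above with $A=\{v\}$ colored $c$. Let $n=|V(H)|$. By \eqref{eq:sigma},
\[
\sigma+D=2|E(H)|-kn+k\le k+\frac n{6k^2}.
\]
Now \eqref{eq:size} gives $n\le1+4k^2+n/6$, so $n<6k^2$. Every subgraph $H'$ of $H$ therefore satisfies $2|E(H')|<k|V(H')|+1$, which means that $\mad(H)\le k$. Using \eqref{eq:sigma} again, we obtain
\begin{equation}\label{eq:budget}
\sigma+D\le k,\qquad\sigma\le D,\qquad h\le\sigma\le k/2.
\end{equation}

First let $k=4$. By Lemma \ref{lem:good}(d), $H$ has a $4$-minimal subgraph $J$. This graph is $2$-connected, is $4$-regular because $\mad(H)\le4$, and is not complete. As in Lov\'asz's proof of Brooks' theorem \cite{Lovasz}, such a graph has a vertex $u$ with nonadjacent neighbors $a,b$ for which $J-a-b$ is connected. In $(J-u)/\{a,b\}$, delete all vertices except the identified one, in order of increasing distance from $u$ in $J-a-b$. Each has degree at most $3$ when it is deleted. By Lemma \ref{lem:good}(a) and (c), $J$ is $4$-good, a contradiction.

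From now on $k\ge5$, so that $h\le\sigma\le k-3$. Let $W^+=W\cup\{v\}$. Consider a terminal block $B$ of a component of $H[T]$, and let $Q$ be the set of its vertices that are not cut vertices of that component. The block $B$ is $r$-regular for some $r\le k-1$. We have $|Q|\ge r$, and each vertex of $Q$ has exactly $k-r$ neighbors in $W^+$. We call $B$ \emph{uniform} if all vertices of $Q$ have the same neighbors in $W^+$.

\begin{claim}\label{cl:uniform}
If $B$ is uniform, then every vertex of $Q$ is adjacent to $v$.
\end{claim}
\begin{proof}
Otherwise, no vertex of $Q$ is adjacent to $v$. Then $r\ge k-h\ge3$, so $B$ is a clique. The vertices of $Q$ thus have a common closed neighborhood $Q\cup Z$ in $H$, where $|Q|=q$ and $|Z|=k+1-q$.

There are nonadjacent $a,b\in Z$ with $Z\setminus\{a,b\}\subseteq W$. Indeed, if $B$ has a cut vertex $b$, then $b$ has degree $k$ and a neighbor outside $Q\cup Z$, so it misses some other vertex $a\in Z$. If $B$ has no cut vertex, then $Z\subseteq W$, and $Z$ is not a clique because $G$ is $K_{k+1}$-free.

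Fix $u\in Q$. Every $L$-coloring of $H-Q$ that gives $v$ the color $c$ must use $|Z|$ distinct colors of $L(u)$ on $Z$. Otherwise, we could color $Q$ greedily with $u$ last. By minimality, such a coloring $\psi$ exists. At least $q-\sigma(a)$ colors of $L(a)$ are absent from the neighbors of $a$ under $\psi$, and similarly for $b$. We may recolor $a$ and $b$ independently with these colors. So the two sets of colors are disjoint subsets of $L(u)\setminus\psi(Z\setminus\{a,b\})$, which has size $q+1$. Hence $\sigma(a)+\sigma(b)\ge q-1$, and
\[
\sigma\ge q-1+|Z|-2=k-2,
\]
a contradiction.
\end{proof}

By Claim \ref{cl:uniform}, a uniform terminal block contributes $|Q|\ge r\ge k-1-h$ to $D$. Two such blocks would give $\sigma+D\ge2k-2-h>k$. Therefore every component of $H[T]$ has a nonuniform terminal block, except possibly for one component $X_0$ that consists of a single uniform block.

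Suppose that $X_0$ exists. If $S$ is the common neighborhood of its vertices in $W$, then
\[
k\ge D+\sigma\ge|V(X_0)|+|S|\ge(r+1)+(k-r-1)=k.
\]
So $X_0$ is a clique, $N_H(v)=V(X_0)$, and $W=S$. Also $W\ne\emptyset$, since $G$ is $K_{k+1}$-free.

We now color $W^+$ in the order $v,w_1,\dots,w_h$, where $w_1,\dots,w_h$ have nonincreasing degrees in $H[W^+]$. For each component $X\ne X_0$ of $H[T]$, choose two non-cut vertices $u,u'$ of a terminal block whose neighborhoods $N,N'$ in $W^+$ differ. Since $|N|=|N'|$, the symmetric difference $N\triangle N'$ has at least two vertices. If a coloring $\phi$ of $W^+$ does not extend to $X$, then Lemma \ref{lem:ERT} gives the identity of indicator vectors
\[
\mathbf 1_{L(u)}-\sum_{w\in N}\mathbf 1_{\{\phi(w)\}}=\mathbf 1_{L(u')}-\sum_{w\in N'}\mathbf 1_{\{\phi(w)\}}.
\]
The terms from $N\cap N'$ cancel. When we reach the last vertex of $N\triangle N'$, at most one color for it makes this identity true, and we forbid that color.

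If $X_0$ exists, then no color is forbidden at $w_1$ in this way, because each set $N\triangle N'$ avoids $v$. Moreover, $w_1$ is not adjacent to $v$. Fix $u\in V(X_0)$. If $c\in L(u)$, we give $w_1$ a color outside $L(u)\setminus\{c\}$, and otherwise we give it any color. Then $v$ and $w_1$ together remove at most one color from $L(u)$, so $X_0$ will be colorable by Lemma \ref{lem:ERT}.

It remains to check that each $w_i$ has an available color. Every component of $H[T]$ sends at least $k$ edges to $W^+$. Indeed, a single block sends at least $(r+1)(k-r)\ge k$ edges, and otherwise each of two terminal blocks sends at least $r(k-r)\ge k-1$. By \eqref{eq:boundary} and \eqref{eq:budget}, the number $m$ of components satisfies
\begin{equation}\label{eq:count}
km\le k(h+1)-2e(W^+).
\end{equation}
If $e(W^+)=0$, then at most $m\le h+1<k$ colors are excluded at $w_i$. Otherwise $m\le h$, and at most $m+i\le2h\le k$ colors are excluded. We can then be stuck only if $m=i=h=k/2$ and $w_h$ is adjacent to every other vertex of $W^+$. By the choice of the order, $W^+$ is then a clique. Now \eqref{eq:count} gives $h(h+1)\le k=2h$, which is false for $k\ge5$.

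Thus we can color $W^+$, and the coloring extends to every component of $H[T]$. This contradicts the choice of $H$.
\end{proof}

Theorem \ref{thm:all} now follows from Lemmas \ref{lem:extendable} and \ref{lem:single}, by applying Theorem \ref{thm:framework} with $\kappa=k+\frac1{6k^2}$ and $\lambda=k+\frac1{5k}$.

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
Fix $d\ge2$. All lists in this section have size $d+1$. To \emph{mark} a vertex is to distinguish one color in its list. An $L$-coloring \emph{locks} a marked vertex if it uses the distinguished color there. The first two steps of the following construction use the familiar device of forcing a color through a clique, which appears for list packing in \cite{CCDK}.

\begin{lemma}\label{lem:gadget}
There is an integer $m=m(d)$ with the following property. Given a marked vertex $u$, we can add new vertices with lists, each having at most $d$ earlier neighbors, and mark $m$ of them so that every $L$-coloring satisfies both of the following:
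\begin{enumerate}
\item[(a)] If $u$ is locked, then all $m$ new marked vertices are locked.
\item[(b)] At least one of the $m$ new marked vertices is locked.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be the distinguished color of $u$. Take a set $\Omega$ of $d(2d-1)$ colors and one further color $c^*$, all outside $L(u)$. We add vertices in four steps.
\begin{enumerate}
\item Add $d$ vertices with list $L(u)$ that form a clique together with $u$.
\item For each $a\in\Omega$, add a vertex $w_a$ adjacent to these $d$ vertices, with list $(L(u)\setminus\{c\})\cup\{a\}$.
\item For each $a\in\Omega$ and each $d$-set $S\subseteq\Omega\setminus\{a\}$, add a vertex $y_{a,S}$ adjacent to $w_b$ for all $b\in S$. Give it the list $S\cup\{a\}$, and mark it with $a$.
\item For each $d$-set $I\subseteq\Omega$ and each choice of one vertex $y_{a,S_a}$ for every $a\in I$, add a vertex adjacent to the $d$ chosen vertices. Give it the list $I\cup\{c^*\}$, and mark it with $c^*$.
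\end{enumerate}
If $u$ has color $c$, then each $w_a$ has color $a$. Consequently, each $y_{a,S}$ has color $a$, and each vertex from step (4) has color $c^*$. This proves (a).

For (b), consider an $L$-coloring that locks no vertex $y_{a,S}$. Write $a\to b$ if some $y_{a,S}$ has color $b$. Every $d$-subset of $\Omega\setminus\{a\}$ contains a color $b$ with $a\to b$, so $a\not\to b$ for at most $d-1$ colors $b\ne a$. Form a graph on $\Omega$ by joining distinct $a$ and $b$ unless both $a\to b$ and $b\to a$. This graph has an orientation with outdegrees at most $d-1$. It is therefore $(2d-1)$-colorable and has an independent set $I$ of size $d$.

As $d\ge2$, there is a permutation $\tau$ of $I$ without fixed points. For each $a\in I$, choose a vertex $y_{a,S_a}$ of color $\tau(a)$. The corresponding vertex from step (4) sees every color of $I$ on its neighbors, so it is locked.
\end{proof}

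\begin{proof}[Proof of Theorem \ref{thm:counter}]
Start with one marked vertex, which forms generation $0$. Obtain generation $t+1$ by applying Lemma \ref{lem:gadget} separately to each marked vertex of generation $t$. The graph remains $d$-degenerate, and generation $t$ consists of $m^t$ marked vertices. In any $L$-coloring, a locked vertex has no unlocked child, and an unlocked vertex has at most $m-1$ unlocked children. So at most $(m-1)^t$ vertices of generation $t$ are unlocked.

Stop at a value $t$ with $(1-1/m)^t<\epsilon$. At each vertex of generation $t$, request a color other than its distinguished color. Every $L$-coloring satisfies less than an $\epsilon$ fraction of these requests.

Now let $d=2$. We lower the density with chains of diamonds, which are also used in \cite{BCK}. Fix a positive integer $N$. For each edge $uv$, where $u$ is the earlier vertex, delete $uv$ and add $N$ disjoint new triangles $a_ib_ic_i$ with all lists equal to $L(u)$. Writing $c_0=u$, add the edges $c_{i-1}a_i$ and $c_{i-1}b_i$ for $1\le i\le N$, and the edge $c_Nv$. Placing $a_1,b_1,c_1,\dots,a_N,b_N,c_N$ just before $v$ shows that the new graph $G$ is $2$-degenerate. Every $L$-coloring gives $c_N$ the color of $u$, so it restricts to an $L$-coloring of the old graph. Hence the same requests show that $G$ is not $\epsilon$-flexibly $3$-choosable.

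Let $U\subseteq V(G)$, and consider one chain. Assign to its $i$th triangle the three edges of that triangle and the edges $c_{i-1}a_i,c_{i-1}b_i$. If $U$ contains $j=0,1,2,3$ vertices of the triangle, then $G[U]$ contains at most $0,1,3,5$ of these edges, respectively, and so at most $5j/3$. If $c_i\in U$ but $\{a_i,b_i,c_{i-1}\}\not\subseteq U$, then the bounds for $j=1,2,3$ improve to $0,2,3$, which are at most $5j/3-1$.

If $U$ contains $c_N$ but not all $3N$ new vertices of the chain, then this improvement occurs for some $i$ and pays for the edge $c_Nv$. If $U$ contains all $3N$ new vertices, we divide that edge equally among them. Summing over the chains gives $e(U)\le(\frac53+\frac1{3N})|U|$. Thus $\mad(G)\le\frac{10}3+\frac2{3N}\le\kappa$ for large $N$.
\end{proof}

\section{Conclusion}
Theorems \ref{thm:tenthirds} and \ref{thm:counter} decide whether $2$-degenerate graphs with $\mad(G)\le\kappa$ admit a common $\epsilon>0$ for every value of $\kappa$ except $\frac{10}3$ itself, which we leave open.

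For $k\ge4$, we have not determined how far beyond $k$ the bound for $K_{k+1}$-free graphs can go. The Haj\'os join of two copies of $K_{k+1}$ is $K_{k+1}$-free, is not $k$-colorable, and has maximum average degree $k+\frac{k-2}{2k+1}$. By Theorem \ref{thm:three}, this example is extremal for $k=3$.

\begin{question}
For each $k\ge4$, is there an $\epsilon>0$ such that all $K_{k+1}$-free graphs with $\mad(G)<k+\frac{k-2}{2k+1}$ are weighted $\epsilon$-flexibly $k$-choosable?
\end{question}

\end{document}
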